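\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\VD}{\mathrm{VD}}
\newcommand{\Vor}{\mathrm{Vor}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\arc}[2]{\langle #1,#2\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Simpler Exact Distance Oracles in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of the result of Gawrychowski, Mozes, Weimann and Wulff-Nilsen [SODA 2018] that directed planar graphs have exact distance oracles with $O(n^{1.5})$ space and $O(\log n)$ query-time, and of the point location theorem for Voronoi diagrams on which it rests. Our point location is a binary search in a triangulated polygon whose corners are the sites. One step compares two distances and then two integers. Our oracle is built from ordinary vertex separators, and never counts holes.

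We also recover their tradeoff between space and query-time, with the same logarithmic factors. Here a table compressed by repeated halving replaces their persistent dynamic trees.
\end{abstract}

\section{Introduction}
A \emph{distance oracle} stores a graph so that, given two vertices, it can report the distance from the first to the second. One may tabulate all the answers, or keep only the graph and search it at every query. The aim is to approach the speed of the former solution with the size of the latter.

\paragraph{Distance oracles in planar graphs.}
Planarity helps considerably. If an error of a factor $1+\epsilon$ is acceptable, then almost linear space and almost constant query-time are possible together~\cite{Thorup}. This paper concerns exact answers, for directed planar graphs with real lengths and no negative cycles.

\paragraph{Exact distance oracles.}
A line of work that began in 1996~\cite{Arikati,Djidjev,FR,MS} reached query-time $\tilde O(n/\sqrt S)$ with space $S$. Cohen-Addad, Dahlgaard and Wulff-Nilsen~\cite{CDW} then used Cabello's Voronoi diagrams~\cite{Cabello} to answer queries in $O(\log n)$ time with $O(n^{5/3})$ space. Gawrychowski, Mozes, Weimann and Wulff-Nilsen~\cite{GMWW} lowered the space to $O(n^{1.5})$ by a new method for locating a vertex in a Voronoi diagram. Their method underlies the later oracles~\cite{CGMW,LP,JACM}, which attain $n^{1+o(1)}$ space with $\log^{2+o(1)}n$ query-time, and which can now be built in $n^{1+o(1)}$ time~\cite{MP}.

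\paragraph{Our results and techniques.}
We give shorter and more elementary proofs of the bounds of~\cite{GMWW}. Let $S$ be a set of vertices of a plane graph $P$, called \emph{sites}, with real weights $\omega$. The \emph{cell} $\Vor(s)$ consists of the vertices $v$ for which $s$ is the site minimizing $\omega(s)+d_P(s,v)$. The partition into cells is the \emph{Voronoi diagram}, and it has a dual representation $\VD^*$ of size $O(|S|)$ (see Section~\ref{sec:prelims}). The main theorem is the following.

\begin{theorem}\label{thm:location}
Let $P$ be a directed plane graph on $m$ vertices, with real lengths and no negative cycles, and let $S$ be a set of $b$ sites on one face. There is a table of size $O(bm)$, computable in $\tilde O(bm)$ time, with the following property. From any weights $\omega$ and their diagram $\VD^*$ one can build, in $O(b)$ time and space, a \emph{locator} that finds the cell of a given vertex $v$ in $O(\log b)$ time.
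\end{theorem}

The table has a \emph{row} of $2b$ numbers for each vertex $v$, which includes the distances from the sites to $v$. A query reads only the locator and this row. Theorem~\ref{thm:location} leads to two oracles for an $n$-vertex directed planar graph with real lengths and no negative cycles.

\begin{theorem}\label{thm:oracle}
There is an exact distance oracle with $O(n^{1.5})$ space, $O(\log n)$ query-time and $\tilde O(n^2)$ preprocessing time.
\end{theorem}

\begin{theorem}\label{thm:tradeoff}
For every $r\in[1,n]$ there is an exact distance oracle with $O(n^{1.5}/\sqrt r+n\log r\log(n/r))$ space, $O(\sqrt r\log n\log r)$ query-time and $\tilde O(n^2/\sqrt r)$ preprocessing time.
\end{theorem}

The known proof of Theorem~\ref{thm:location} triangulates $P$, shows that $\VD^*$ is a ternary tree, and searches its centroid decomposition. Each step involves three sites and three shortest paths, and places $v$ relative to these paths using artificial leaves and lowest common ancestors. In general, however, $\VD^*$ is only a forest, since cells may be empty and the face may contain vertices that are not sites. One must then modify the graph for each diagram, as in~\cite{LP}, or reconnect the forest and prove a second location lemma, as in~\cite[Section~6]{GMWW}.

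We search among the sites instead. Put them at the corners of a convex polygon, join two of them if their cells touch, and complete this \emph{arbitrarily} to a triangulation. Let $st$ be a diagonal, with $s$ closer to $v$ than $t$ is. After the shortest path from $s$ to $v$ leaves $\Vor(s)$, it meets neither $\Vor(s)$ nor $\Vor(t)$, so the sites of the cells it visits all lie on one side of $st$. The side is therefore decided by the edge on which the path leaves $\Vor(s)$, and a single threshold in depth-first order tells which side it is. This holds whether or not the cells of $s$ and $t$ touch. For that reason one argument covers all diagrams, with no condition on the faces of $P$ or on the shape of $\VD^*$.

The oracle becomes simpler as well. In~\cite{GMWW}, cycle separators balance vertices, boundary vertices and holes in turn. We use only that the neighbors of a connected vertex set lie on one face once the set is deleted. Vertex separators then suffice, and a query makes a single point location.

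Several ingredients come from earlier work. Storing a diagram for each source, consulting the depth-first order of the closest candidate site, and sampling the sources by an $r$-division are all from~\cite{CDW,GMWW}. The order of the edges leaving a cell (Lemma~\ref{lem:cycle}(b)) is a form of an observation in~\cite{GKMSW}. The closest argument to our Lemma~\ref{lem:side} is that of Zheng and Prigan~\cite{ZP}, who use the edge on which a path leaves a cell to decide membership in that one cell. We use it to decide in which direction the correct cell lies, in the spirit of greedy routing on Delaunay triangulations~\cite{BM} and of local search by separators~\cite{LTT}. Diagrams of the outside of a piece appear in~\cite{CGMW}. Our compressed table applies the halving of sources of Das et al.~\cite{DKPW} to Euler tours, which Long and Pettie~\cite{LP} maintain by persistence for the same purpose.

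\paragraph{Roadmap.}
Section~\ref{sec:overall} derives Theorem~\ref{thm:oracle} from Theorem~\ref{thm:location}. Section~\ref{sec:location} contains the proof of Theorem~\ref{thm:location}, and Section~\ref{sec:tradeoff} that of Theorem~\ref{thm:tradeoff}. Two auxiliary lemmas for the oracles are proved in the appendix.

\section{Preliminaries}\label{sec:prelims}
We regard a directed plane graph as a simple connected plane graph in which every edge consists of two opposite \emph{darts}, each with its own length. As usual, missing arcs and edges added for connectivity receive a prohibitively large length. A shortest path tree can be computed in near-linear time, even with negative lengths~\cite{KMW}. Shortest paths need not be unique. All logarithms are taken to be at least~$1$.

\paragraph{Separators in planar graphs.}
We use the theorem of Lipton and Tarjan~\cite{LT}: in a planar graph on $m$ vertices with non-negative vertex weights, one can find in linear time $O(\sqrt m)$ vertices whose deletion leaves no component with more than $2/3$ of the total weight.

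\paragraph{Voronoi diagrams on planar graphs.}
Let $h$ be the face of $P$ containing the sites, and fix a shortest path tree $T_s$ from every site $s$. We say that $t$ \emph{beats} $s$ at $v$ if $\omega(t)+d_P(t,v)<\omega(s)+d_P(s,v)$, with ties decided by a fixed order of the sites. So $v\in\Vor(s)$ if $s$ beats all other sites at $v$. The only metric fact we need is this:
\begin{equation}\label{eq:beat}
\text{if $t$ beats $s$ at $z$, then $t$ beats $s$ at every descendant $v$ of $z$ in $T_s$.}
\end{equation}
It holds because $d_P(t,v)\le d_P(t,z)+d_P(z,v)$ while $d_P(s,v)=d_P(s,z)+d_P(z,v)$. In particular, a nonempty cell $\Vor(s)$ is a subtree of $T_s$ containing $s$.

An edge is \emph{bichromatic} if its ends lie in different cells. The graph $\VD^*$ consists of the duals of the bichromatic edges, with all vertices of degree two other than $h^*$ suppressed. (In~\cite{GMWW} the vertex $h^*$ is also split into copies, which makes no difference here.) It has one face per nonempty cell, and hence size $O(b)$ by Euler's formula. An edge of $\VD^*$ stands for a path in the dual of $P$, and is given by the first and last edges of that path and the sites on its two sides (cf.~\cite{MP}). Thus $\VD^*$ \emph{records} every bichromatic edge that lies on $h$ or on a face whose boundary walk changes cell more than twice. We use nothing but this list of $O(b)$ edges and the cells of their ends.

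\section{The Oracle}\label{sec:overall}
Here we prove Theorem~\ref{thm:oracle}, taking Theorem~\ref{thm:location} for granted. We may assume that the input graph $G$ has maximum degree three: replacing each vertex by a path of zero-length edges preserves planarity and distances, and increases $n$ by a constant factor.

We build a tree of connected vertex sets, called \emph{clusters}, with root $V(G)$. Let $\delta(K)$ be the set of edges with exactly one end in $K$. To split a cluster $K$ with $|K|>1$, apply the separator theorem to $G[K]$ twice: with unit weights, and with each vertex weighted by its number of edges in $\delta(K)$. Let $Z$ be the union of the two separators. The children of $K$ are the components of $G[K]-Z$ and the single vertices of $Z$. A routine calculation, given in the appendix, shows the following.

\begin{lemma}\label{lem:clusters}
Let $n_\ell=(2/3)^\ell n$. A cluster $K$ of depth $\ell$ has at most $n_\ell$ vertices, and its children $L$ satisfy $\sum_L|\delta(L)|=O(\sqrt{n_\ell})$.
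\end{lemma}

\paragraph{Preprocessing.}
Consider a cluster $L$ with parent $K$, and a component $H$ of $G-L$. The sites of $H$ are its vertices that have a neighbor in $L$. As $L$ is connected, it is drawn inside one face of $H$, and all the sites lie on that face. So Theorem~\ref{thm:location} applies to $H$. For every such $L$ and $H$:
\begin{itemize}
\item each $u\in L$ stores the locator of $H$ for the weights $\omega(s)=d_G(u,s)$;
\item each $v\in K\cap V(H)$ stores the name of $H$ and its own row of the table of $H$.
\end{itemize}
The rest of the table is discarded. Each vertex also lists the clusters that contain it.

\paragraph{Query.}
Given $u\ne v$, find the topmost cluster $L$ that contains $u$ but not $v$. Its parent contains $v$, so $v$ has a row for its component $H$ of $G-L$. Use this row and the locator of $u$ to find the site $s$ with $v\in\Vor(s)$, and return $d_G(u,s)+d_H(s,v)$.

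\paragraph{Analysis.}
The answer is the minimum of $d_G(u,s)+d_H(s,v)$ over the sites of $H$, and every such sum is the length of a walk from $u$ to $v$. On a shortest $u$-to-$v$ path, the last vertex in $L$ is followed by a site of $H$, and the remainder lies in $H$. Hence the answer is $d_G(u,v)$. The cluster tree has depth $O(\log n)$, so the query takes $O(\log n)$ time.

Fix a cluster $K$ of depth $\ell$. For each child $L$, a vertex of $K$ stores $O(|\delta(L)|)$ words, in locators if it belongs to $L$ and in a row otherwise. By Lemma~\ref{lem:clusters}, each vertex stores $\sum_\ell O(\sqrt{n_\ell})=O(\sqrt n)$ words in all, for a total of $O(n^{1.5})$.

At each depth there are $O(n)$ sites and at most $n$ pairs $(u,L)$. A site costs one shortest path computation. A pair costs one in $G$ for the weights, and one in each $H$ for the cells, from a new source joined to the sites. The preprocessing therefore takes $\tilde O(n^2)$ time.

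\section{Point Location in Voronoi Diagrams}\label{sec:location}
We turn to Theorem~\ref{thm:location}. Draw a point $\rho$ inside $h$ and join it to each site by a \emph{spoke}, without crossings. Order the sites counterclockwise around $\rho$, and let $\arc st$ be the set of sites strictly after $s$ and strictly before $t$ in this cyclic order.

\subsection{Preprocessing for $P$}
The \emph{tour} of a site $s$ lists all darts of $P$ by a depth-first traversal of $T_s$. To visit a vertex $x$, list the darts leaving $x$ in clockwise order, starting just after the edge to the parent of $x$ (just after the spoke, if $x=s$). Whenever a listed dart leads to a child of $x$, visit that child before continuing. Let $\pos_s(e)$ be the position of the dart $e$ in the tour. Fix one dart leaving each vertex $v$, and write $\pos_s(v)$ for its position.

The table holds all the numbers $d_P(s,v)$ and $\pos_s(e)$. It takes $O(bm)$ space and $b$ shortest path computations. The row of $v$ consists of $d_P(s,v)$ and $\pos_s(v)$ for all $s\in S$.

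\subsection{Handling a Voronoi diagram}
An \emph{exit of $s$} is a dart with its tail in $\Vor(s)$ and its head in another cell $\Vor(t)$. We say that it \emph{leads to} $t$. Everything we need from planarity comes from one cycle.

\begin{lemma}\label{lem:cycle}
Let $e$ be an exit of $s$ that leads to $t$.
\begin{enumerate}
\item[(a)] No edge joins the cell of a site in $\arc st$ to the cell of a site in $\arc ts$.
\item[(b)] Every exit of $s$ that precedes $e$ in the tour of $s$ leads to $t$ or to a site in $\arc st$.
\item[(c)] If $e$ is the first exit of $s$ leading to $t$ in that tour, then $\VD^*$ records its edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be the cycle that goes from $\rho$ to $s$, down $T_s$ to $e$, along $e$, up $T_t$ to $t$, and back to $\rho$. Its two tree paths lie in $\Vor(s)$ and $\Vor(t)$, so it is simple. Any third nonempty cell is connected and avoids $C$, so it lies on the same side of $C$ as its spoke. This is the left side exactly when its site is in $\arc st$, which gives (a).

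Let $e'$ be another exit of $s$. The two paths that go down $T_s$ and end with $e$ and with $e'$ fork at some vertex. After the fork, the second one does not meet $C$, except possibly at the head of $e'$. The tour scans the fork clockwise from the edge on which $C$ enters it. Therefore $e'$ lies to the left of $C$ if and only if it precedes $e$. This gives (b).

For (c), suppose that the edge of $e$ is not recorded, and let $f$ be the face of $P$ to the left of $e$. Then $f\ne h$, so all of $f$ lies to the left of $C$. Also, the boundary walk of $f$ changes cell exactly twice. It thus has a second edge between $\Vor(s)$ and $\Vor(t)$. That edge gives an exit of $s$ leading to $t$ which lies to the left of $C$, and so precedes $e$.
\end{proof}

From now on we ignore the sites whose cells are empty. If at most three sites remain, a query compares them directly.\footnote{The remaining sites are those named in $\VD^*$. If $\VD^*$ has no edges there is just one, found by scanning any row.} Otherwise, place the sites in their cyclic order at the corners of a convex polygon, and join two of them by a \emph{chord} if some edge joins their cells. By (a), chords do not cross, so they extend to a triangulation of the polygon. Let $\Delta$ be any such triangulation.

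For distinct sites $s$ and $t$, define the \emph{threshold}
\[
\theta_s(t)=\min\{\pos_s(e): e\text{ is an exit of $s$ leading to a site outside }\arc st\},
\]
where $\min\emptyset=\infty$. By (b), the exits leading into $\arc st$ precede all other exits of $s$. Hence
\begin{equation}\label{eq:threshold}
\text{an exit $e$ of $s$ leads into $\arc st$ if and only if $\pos_s(e)<\theta_s(t)$.}
\end{equation}

\begin{lemma}\label{lem:side}
Let $st$ be a diagonal of $\Delta$, and let $v\in\Vor(o)$ with $o\notin\{s,t\}$. If $s$ beats $t$ at $v$, then $o\in\arc st$ if and only if $\pos_s(v)<\theta_s(t)$.
\end{lemma}

\begin{proof}
The path from $s$ to $v$ in $T_s$ leaves $\Vor(s)$ by an exit $e$, leading to some site $t'$. By~\eqref{eq:beat} it never returns to $\Vor(s)$. It does not meet $\Vor(t)$ either, or else $t$ would beat $s$ at $v$, again by~\eqref{eq:beat}. So the cells it visits after $e$ trace a walk along chords from $t'$ to $o$ that avoids $s$ and $t$. No chord crosses $st$, so $t'$ and $o$ are on the same side of $st$. By~\eqref{eq:threshold}, $o\in\arc st$ if and only if $\pos_s(e)<\theta_s(t)$.

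The darts listed after $e$, up to and including position $\pos_s(v)$, have their tails in the subtree below $e$, so none is an exit of $s$. As $\theta_s(t)$ is infinite or the position of an exit of $s$, we have $\pos_s(e)<\theta_s(t)$ if and only if $\pos_s(v)<\theta_s(t)$.
\end{proof}

It remains to arrange the diagonals for binary search. This is classical~\cite{GHLST}; we include a proof by Frederickson's method of clustering trees~\cite{F85}.

\begin{lemma}\label{lem:polygon}
Given a triangulated convex polygon with $N$ triangles, one can build in $O(N)$ time a binary tree of depth $O(\log N)$ whose root is the polygon, whose leaves are the triangles, and in which every internal node is a polygon cut by one diagonal into its two children.
\end{lemma}

\begin{proof}
We erase diagonals in rounds, each erasure merging two parts into their parent. The adjacency graph of the current parts is a tree, and we keep its maximum degree at most three. If it has $k\ge2$ nodes, then at most $k/2-1$ have degree three, so at least $k/2$ of its edges have an end of degree at most two. Each of these edges touches at most three others, so a greedy choice gives a matching of at least $k/8$ of them. Contracting the matching keeps all degrees at most three. Thus a round takes $O(k)$ time, adds at most one to the depth, and leaves at most $7k/8$ parts.
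\end{proof}

\paragraph{Preprocessing.}
The locator consists of the weights $\omega$, the tree of Lemma~\ref{lem:polygon} for $\Delta$, and the thresholds $\theta_s(t)$ and $\theta_t(s)$ of every diagonal $st$. By Lemma~\ref{lem:cycle}(c), the chords and thresholds do not change if we consider only the $O(b)$ recorded edges. Radix sort these by their pairs of sites, and complete the chords to $\Delta$ in one scan of the polygon with a stack. For each site $s$, list its recorded exits and its diagonals in the cyclic order of the sites they lead to, starting from $s$. The thresholds at $s$ are suffix minima of the positions in this list. All this takes $O(b)$ time.

\paragraph{Point location query.}
Start at the root of the tree. At a node with diagonal $st$, name the ends so that $s$ beats $t$ at $v$. If $\pos_s(v)<\theta_s(t)$, move to the child on the side of $\arc st$, and otherwise move to the other child. At a leaf, return the corner that beats the other two at $v$.

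Let $v\in\Vor(o)$. Then $o$ is always a corner of the current polygon: if $o\in\{s,t\}$ it is a corner of both children, and otherwise Lemma~\ref{lem:side} applies. So the query returns $o$. It makes $O(\log b)$ steps, each taking constant time and reading $O(1)$ entries of the row of $v$. This proves Theorem~\ref{thm:location}.

\section{The Tradeoff}\label{sec:tradeoff}
To prove Theorem~\ref{thm:tradeoff} we keep locators for fewer sources, as in~\cite{GMWW}, and compress the tables. Since a locator does nothing with a table but read entries, the next lemma is all that is required. Its proof is in the appendix.

\begin{lemma}\label{lem:compress}
Let $P$, $m$ and $b$ be as in Theorem~\ref{thm:location}, and let $k\ge1$ be an integer. For a suitable choice of the trees $T_s$, the table can be stored in $O(mb/k+m\log k)$ space so that any entry can be read in $O(\log k)$ time. The construction takes $\tilde O(bm)$ time.
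\end{lemma}

\subsection{Preprocessing}
Compression pays off only when many sites share a face, so here we do use cycle separators. Triangulate $G$ with edges of large length. Klein, Mozes and Sommer~\cite[Section~3]{KMS} compute in linear time a binary tree of connected subgraphs, called \emph{regions}, with root $G$, in which each internal region is the union of its children. Each region $R$ has a set $\partial R$ of \emph{boundary} vertices, and the following hold.
\begin{enumerate}
\item[(i)] The set $\partial R$ lies on $O(1)$ faces of $R$, its \emph{holes}. It contains every vertex that $R$ shares with a region that is neither its ancestor nor its descendant.
\item[(ii)] If $R$ has $m$ vertices and $\beta$ boundary vertices, then its children have at most $\beta+O(\sqrt m)$ boundary vertices. Its descendants three levels down have at most $\frac34m+O(\sqrt m)$ vertices and $\frac34\beta+O(\sqrt m)$ boundary vertices.
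\item[(iii)] For a constant $c$ and every sufficiently large $r$, the topmost regions with at most $r$ vertices and at most $c\sqrt r$ boundary vertices cover $G$, and there are $O(n/r)$ of them.
\end{enumerate}
We may assume that $r$ exceeds a suitable constant. Cut the tree so that the regions in (iii) become its leaves. By (i), a vertex of $R$ outside $\partial R$ has all its edges in $R$. With $k=\lceil\sqrt r\rceil$, we store:
\begin{enumerate}
\item For each hole of each region $R$, the compressed table of $R$ whose sites are the boundary vertices on that hole.
\item For each leaf $A$, the same tables with all directions reversed, and the oracle of Fakcharoenphol and Rao~\cite{FR} for $A$. The latter takes $O(r\log r)$ space, is built in $\tilde O(r)$ time, and reports any distance within $A$ in $O(\sqrt r\log^2r)$ time.
\item For each leaf $A$ and each $x\in\partial A$, the locators with weights $d_G(x,\cdot)$ for all holes of the following regions: $A$ itself, and the siblings of the regions on the path from $A$ to the root.
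\end{enumerate}

\subsection{Query}
Take leaves $A\ni u$ and $B\ni v$. If $A=B$, let $R=A$. Otherwise let $R$ be the child of their lowest common ancestor on the way to $B$. Using one locator for each $x\in\partial A$ and each hole of $R$, compute
\[
\min_{x\in\partial A}\Big(d_A(u,x)+\min_{s\in\partial R}\big(d_G(x,s)+d_R(s,v)\big)\Big).
\]
Return this value or, if $A=B$, the smaller of it and $d_A(u,v)$.

\subsection{Analysis}
Every candidate is the length of a $u$-to-$v$ walk. If a shortest $u$-to-$v$ path avoids $\partial A$, then it lies in $A$, and $A=B$ by (i). Otherwise, let $x$ be its first vertex in $\partial A$, so that the part up to $x$ lies in $A$. By (i), $x$ is in $\partial R$ or outside $R$. The part from $x$ to $v$ therefore has a last vertex $s$ in $\partial R$, and stays in $R$ after it. So the answer is correct. The query makes $O(\sqrt r)$ point locations, each reading $O(\log n)$ entries in $O(\log r)$ time apiece, and this bound covers the remaining work.

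Since $\frac34<\frac45<\sqrt{4/5}$, induction on (ii) shows that a region of depth $\ell$ has $O(q^{2\ell}n+1)$ vertices and $O(q^\ell\sqrt n+1)$ boundary vertices, where $q=(4/5)^{1/6}$. Hence the cut tree has depth $O(\log(n/r))$, and within it the terms $+1$ can be dropped. The regions of one depth have $O(n)$ vertices in total, because each is the union of the leaves below it. So item~1 takes
\[
\sum_\ell O\big(n\cdot q^\ell\sqrt n/\sqrt r+n\log r\big)=O\big(n^{1.5}/\sqrt r+n\log r\log(n/r)\big)
\]
space, and item~2 takes $O(n\log r)$. In item~3 there are $O(n/\sqrt r)$ pairs $(A,x)$, each taking $\sum_\ell O(q^\ell\sqrt n)=O(\sqrt n)$ space and $\tilde O(n)$ construction time. Items~1 and~2 are built in $\tilde O(n^{1.5})$ time, which is $\tilde O(n^2/\sqrt r)$. This proves Theorem~\ref{thm:tradeoff}.

\appendix
\section{Deferred Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:clusters}]
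This is the usual balancing of size and boundary, which goes back to Frederickson~\cite{F87}. A child of $K$ has at most $\max\{1,\frac23|K|\}=\frac23|K|$ vertices, which gives the size bound. In particular $|Z|\le a\sqrt{n_\ell}$ for a constant $a$. An edge leaving a child $L$ either belongs to $\delta(K)$ or is one of the at most $3|Z|$ edges at $Z$. With the choice of the second separator, this gives
\[
|\delta(L)|\le\tfrac23|\delta(K)|+3|Z|\qquad\text{and}\qquad\sum_L|\delta(L)|\le|\delta(K)|+6|Z|.
\]
Choose $c$ with $\frac23c+3a\le c\sqrt{2/3}$. By induction, the first inequality gives $|\delta(K)|\le c\sqrt{n_\ell}$ at every depth $\ell$. The second then gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
Number the darts. Among the shortest paths between two vertices, choose one with the fewest darts and, subject to that, the lexicographically smallest when read backwards. Subpaths of chosen paths are chosen. So the chosen paths from $s$ form a tree $T_s$, in which each vertex is entered by the smallest dart that ends a path of minimum length and fewest darts.

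The sites $s$ for which $T_s$ contains a given dart $xy$ form a cyclic interval (cf.~\cite{Klein}). Otherwise there are sites $s_1,s_2,s_3,s_4$ in cyclic order such that only the trees of $s_1$ and $s_3$ contain $xy$. The chosen paths from $s_1,s_3$ to $x$ and those from $s_2,s_4$ to $y$ form two connected subgraphs containing alternating sites. By planarity they share a vertex $z$. The chosen path from $z$ to $y$ then both does and does not end with $xy$, a contradiction.

For a dart $e$ with tail $x$, let $\val_s(e)=(\pos_s(e),d_P(s,x))$. Begin each tour with a dummy dart $\bot$ of value $(0,0)$. The \emph{rule} of $e$ for $s$ consists of its predecessor in the tour of $s$ and the difference between their values. Let $xy$ be the dart just before $e$ in clockwise order around $x$. For $s\ne x$, the rule is
\[
\begin{array}{ll}
yx\text{ and }(1,\mathrm{length}(yx))&\text{if $y$ is the parent of $x$ in $T_s$,}\\
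yx\text{ and }(1,-\mathrm{length}(xy))&\text{if $y$ is a child of $x$ in $T_s$,}\\
xy\text{ and }(1,0)&\text{otherwise.}
\end{array}
\]
Hence, as $s$ runs through the sites in order, the rule of each dart changes $O(1)$ times.

Call a dart \emph{active} in an interval $I$ of sites if its rule is not constant on $I$, or if it is $\bot$. Starting at any dart $e$, follow predecessors until reaching an active dart $e_I$, which is $e$ itself if $e$ is active. Only constant rules are used on the way. So both $e_I$ and $\val_s(e)-\val_s(e_I)$ are the same for all $s\in I$. Call this pair the \emph{shortcut} of $e$ in $I$.

Cut the sites into $\lceil b/k\rceil$ blocks of at most $k$ consecutive sites, and halve each block recursively down to single sites. A block stores the shortcuts of all darts. A half $J$ of an interval $I$ stores the shortcuts in $J$ of only those darts that are active in $I$, in an array indexed by a numbering of these darts. To read $\val_s(e)$, descend through the $O(\log k)$ intervals containing $s$, follow one shortcut in each, and add up the differences. Only $\bot$ is active in $\{s\}$, so the descent ends at $\bot$ and the sum is $\val_s(e)$.

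The blocks take $O(m\lceil b/k\rceil)$ space. On each level of the halving, every dart other than $\bot$ is active in $O(1)$ intervals, and there are at most $b\le m$ intervals. So each of the $O(\log k)$ levels takes $O(m)$ space. Given the full table, each of the $O(b)$ intervals is filled by one scan of a tour, in $O(m)$ time.
\end{proof}

\end{document}
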